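\documentclass[aps,prx,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exponentially many scars with a provably thermal complement in a decorated Rule-54 circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projector embedding can place exponentially many exact scars in a local Floquet circuit, but the thermal character of the other eigenstates has rested on numerics. We prove it for a family of decorated Rule-54 circuits. For every integer $d\ge5$ we construct circuits on $N$ qubits, of depth independent of $N$, with a scar sector of dimension $2^{(1-2/d)N}$ and a scar basis of entanglement at most $\log N+O(1)$. This sector contains the Fibonacci sector of Li and Zhong, whose dimension is about $2^{0.347N}$. Every eigenstate orthogonal to it is exponentially close to the infinite-temperature state on every set of at most $\delta N$ qubits, contiguous or not, where $\delta>0$ depends only on $d$. Off-diagonal matrix elements are exponentially small as well. The circuits contain phase gates with arbitrary angles, and for each choice of angles the result holds for all but an exponentially small fraction of the binary couplings. Both halves of weak ergodicity breaking are thus established in one local model, with a scar entropy density as close to the maximum as desired.
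\end{abstract}

\maketitle

\section{Introduction}

The eigenstate thermalization hypothesis (ETH) predicts that the eigenstates of a generic Floquet system look locally like the infinite-temperature state~\cite{Deutsch,Srednicki,DAlessio}. Quantum many-body scars are rare exceptions to this rule~\cite{Turner,Moudgalya}. Calling a model scarred therefore makes two claims: certain eigenstates are nonthermal, and the others are thermal. The first claim can be arranged exactly by the projector embedding of Shiraishi and Mori~\cite{ShiraishiMori}, which also yields exponentially many scars in dual-unitary circuits~\cite{Logaric}. The second is normally tested by diagonalizing small systems. We ask whether both can be proved for a local circuit with exponentially many scars.

Reversible automata are a convenient setting, because their short orbits give weakly entangled eigenstates~\cite{GopalakrishnanZakirov}. Li and Zhong~\cite{LiZhong} applied this idea to the Rule-54 automaton~\cite{Bobenko}. They added three-site gates that act trivially on a gas of co-moving hard-core solitons, and obtained about $\varphi^{N/2}\approx2^{0.347N}$ exact scars on $N$ qubits, where $\varphi$ is the golden ratio. These scars have entanglement at most $\log(N/2)$. The evidence for a thermal complement came from exact diagonalization at $N=8$ and $N=10$.

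Rigorous results on the thermal side concern models with very few scars. Ippoliti and Long~\cite{IppolitiLong} considered a staircase circuit implementing a linear feedback shift register of maximal period. They wrote its eigenstates as characters of a finite field and used the Weil bound to prove ETH outside a two-dimensional eigenspace. Tsuji~\cite{Tsuji} constructed brickwork Clifford circuits that satisfy ETH with no exception. Capizzi and Fert\'e~\cite{CapizziFerte} derived the gate-averaged relaxation around a single scar in a random circuit. We know of no local model with exponentially many scars whose remaining eigenstates have all been proved thermal.

Here we construct such a model from the decoration gates of Ref.~\cite{LiZhong}, applied in a bounded number of layers. It retains all the Fibonacci scars and enlarges the scar sector to dimension $2^{(1-2/d)N}$, for any fixed $d\ge5$. Already at $d=5$ this gives $2^{0.6N}$ scars with the same bound $\log(N/2)$ on their entanglement. Our main result, Theorem~\ref{thm:main}, is that \emph{every} eigenstate orthogonal to this sector satisfies ETH with exponentially small error, for all observables on up to $\delta N$ qubits.

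A fraction $2/d$ of the degrees of freedom forms a shift register, which we call the key. The other bits are translated around the ring and receive Pauli kicks controlled by the key. If the key is zero, it stays zero and the translation is undisturbed. Otherwise it runs through all its nonzero values. The description of the key by characters, and the use of the Weil bound, come from Ref.~\cite{IppolitiLong}. The new difficulty is to show that local kicks make every few-body operator, anywhere in the system, sensitive to the key. We do this by a rank estimate over a finite field. A large-sieve argument then allows arbitrary non-Clifford phases on the key.

Sec.~\ref{sec:model} defines the circuit. Sec.~\ref{sec:analysis} constructs its eigenstates and proves the thermalization and entanglement bounds. Sec.~\ref{sec:digital} compiles it into decorated Rule-54 layers, and Sec.~\ref{sec:conclusion} discusses the scope of the result. The appendices supply the algebraic proofs.

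\section{Model}
\label{sec:model}

\subsection{Rule-54 automaton and its decorations}

Take a ring of $N=2L$ qubits with computational-basis bits $s_j$. Sums of bits are taken modulo two. The Rule-54 gate centered at $j$ acts as
\begin{equation}
s_j\mapsto s_j+s_{j-1}+s_{j+1}+s_{j-1}s_{j+1}.
\label{eq:rule54}
\end{equation}
The layers $U_e$ and $U_o$ apply it at all even and all odd centers. We describe the dimer $(2r,2r+1)$ by
\begin{equation}
a_r=s_{2r+1},\qquad \sigma_r=s_{2r}+s_{2r+1}.
\label{eq:dimer}
\end{equation}
This change of variables is one CNOT inside each dimer. It permutes the computational basis and maps Pauli strings to Pauli strings. The Fibonacci sector $\mathcal T_e$ is spanned by the configurations with $\sigma_r=0$ and $a_ra_{r+1}=0$ for all $r$.

After $U_o$, the \emph{allowed triples} are $\{000,100,011\}$ at even centers and $\{000,001,110\}$ at odd centers. After $U_e$ the two sets are interchanged. A \emph{decoration gate} is a three-site unitary that fixes each allowed triple. Equivalently, it has the form $\exp(i\Pi H\Pi)$, with $H$ Hermitian and $\Pi$ the projector on the five other triples. A decorated Rule-54 circuit is
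\begin{equation}
U=D_oU_oD_eU_e,
\label{eq:decorated}
\end{equation}
where $D_e$ and $D_o$ are products of decoration gates. Every such circuit acts on $\mathcal T_e$ as the translation $a_r\leftarrow a_{r-1}$~\cite{LiZhong}. Ref.~\cite{LiZhong} uses one gate per center in each of $D_e$ and $D_o$. We allow a number of layers that does not grow with $N$.

\subsection{Keyed Rule-54 circuit}

Fix $d\ge5$ and let $L=dn$. Throughout, $n$ is larger than a constant depending only on $d$. Cell $c\in\{0,\dots,n-1\}$ consists of the dimers $dc,\dots,dc+d-1$. Set
\begin{equation}
m=4n=\frac{2N}{d},\qquad q=2^m,\qquad p=(d-4)L,\qquad \bar c=2n-1-c.
\end{equation}

The \emph{key} consists of the $m$ bits $\sigma_{dc},\dots,\sigma_{dc+3}$, four in each cell. We identify it with an element $k$ of the field $\mathbb F$ with $q$ elements. Choose a primitive binary polynomial $f(t)=\sum_{l=0}^mf_lt^l$, which exists for every $m$~\cite{LidlNiederreiter}. Its root $\alpha$ generates $\mathbb F^\times$, and any $m$ consecutive powers of $\alpha$ are linearly independent over $\mathbb F_2$. With $\tr:\mathbb F\to\mathbb F_2$ the field trace, define for $0\le i<2n$
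\begin{equation}
e_i(k)=\tr(\alpha^ik),\qquad o_i(k)=\tr(\omega_ik),\qquad
\omega_i=\sum_{l=2i+2}^{m}f_l\,\alpha^{l-i-1}.
\label{eq:keybits}
\end{equation}
Since $\omega_i$ has degree $m-1-i$ in $\alpha$, these $m$ bits are linear coordinates on $\mathbb F$. Cell $c$ stores $e_c,o_c,e_{\bar c},o_{\bar c}$.

The other $N-m$ bits form the \emph{data} $x$, arranged on two circular tracks. The right track consists of all the $a_r$. The left track consists of the $(d-4)n$ bits $\sigma_r$ outside the key. Let $\tau$ shift each track by one of its sites, toward larger and smaller $r$ respectively. Both track lengths divide $p$, so $\tau^p=1$.

The couplings are set by five independent fair coins per cell, $g_c,\bar g_c,g'_c,\bar g'_c,b_c\in\{0,1\}$, tossed once. The data vector $Bk$ has the entry $g_ce_c(k)$ at $a_{dc}$, the entry $\bar g_ce_{\bar c}(k)$ at $\sigma_{dc+4}$, and zeros elsewhere. The vector $B'k$ is defined in the same way from $g'_c,\bar g'_c$. We also put
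\begin{equation}
Q(k)=\sum_{c=0}^{n-1}b_c\,e_c(k)e_{\bar c}(k),\qquad
\theta(k)=\sum_{j=1}^m\theta_jk_j .
\end{equation}
The second sum is real: the $k_j\in\{0,1\}$ are the key bits and the $\theta_j$ are arbitrary angles. The Floquet unitary is
\begin{equation}
U|k,x\rangle=e^{i\theta(k')}(-1)^{x'\cdot B'k'+Q(k')}\,|k',x'\rangle,
\qquad k'=\alpha k,\quad x'=\tau x+Bk'.
\label{eq:U}
\end{equation}
Thus $B$ and $B'$ give $X$ and $Z$ kicks to the data. Proposition~\ref{prop:circuit} shows that $U$ has the form~\eqref{eq:decorated}, with depth $O(d)$.

\section{Analysis results}
\label{sec:analysis}

Let $\mathcal S$ be the span of the states $|0,x\rangle$. Both $\mathcal S$ and $\mathcal S^\perp$ are invariant under $U$. We call them the scar sector and the bulk. We write $S_A$ for the von Neumann entropy of a set $A$ of physical qubits, and the weight of a Pauli string is the number of physical qubits on which it acts. Define
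\begin{equation}
\varepsilon=\frac1{320d^3},\qquad H_2(\delta)+\delta\log_23=\varepsilon,\quad 0<\delta<\tfrac12,
\end{equation}
where $H_2$ is the binary entropy in bits. Then $\delta\le\varepsilon$, and at most $2^{\varepsilon N}$ Pauli strings have weight at most $\delta N$.

\subsection{Size and entanglement of the scar sector}

\begin{proposition}
\label{prop:scars}
The sector $\mathcal S$ contains $\mathcal T_e$ and has dimension $2^{(1-2/d)N}$. It has an orthonormal basis of eigenstates of $U$ with $S_A\le\log p$ for every $A$. Every state in $\mathcal S$ has $\langle Z_{2r}Z_{2r+1}\rangle=1$ on the $m$ dimers that carry key bits, whereas the infinite-temperature value is zero.
\end{proposition}

\begin{proof}
The inclusion, the dimension and the last statement follow from the definition of $\mathcal S$. By Eq.~\eqref{eq:U}, $U|0,x\rangle=|0,\tau x\rangle$. As in Ref.~\cite{LiZhong}, the Fourier modes on the orbits of $\tau$ form an orthonormal eigenbasis. Each is a sum of at most $p$ product states, so its Schmidt rank is at most $p$ across any cut.
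\end{proof}

The orbits inside $\mathcal T_e$ reproduce the Fibonacci scars unchanged. For $d=5$ we have $p=L$.

\subsection{Exact bulk eigenstates}

The kicks can be removed by a nonlocal change of frame.

\begin{proposition}
\label{prop:frame}
There are unique linear maps $C,C'$ from keys to data, and a unique Boolean function $\gamma$ of degree at most two with $\gamma(0)=0$, such that
\begin{align}
Ck&=\tau C(\alpha^{-1}k)+Bk,\qquad C'k=\tau C'(\alpha^{-1}k)+B'k,\label{eq:C}\\
\gamma(k)&=\gamma(\alpha^{-1}k)+Ck\cdot B'k+Q(k).\label{eq:gamma}
\end{align}
The unitary $V|k,x\rangle=(-1)^{x\cdot C'k+\gamma(k)}|k,x+Ck\rangle$ satisfies
\begin{equation}
V^\dagger UV=W\otimes\tau,\qquad W|k\rangle=e^{i\theta(\alpha k)}|\alpha k\rangle.
\end{equation}
\end{proposition}

\begin{proof}
Each equation is a square linear system over $\mathbb F_2$, so it is enough to exclude nonzero homogeneous solutions. If $C(\alpha k)=\tau Ck$, then $C((\alpha^p+1)k)=0$ for all $k$. Since $p<q-1$, we have $\alpha^p\ne1$ and hence $C=0$. If $\gamma(\alpha k)=\gamma(k)$, then $\gamma$ is constant on $\mathbb F^\times$. The indicator of $\mathbb F^\times$ has degree $m>2$, so $\gamma=0$.

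Now apply $U$ to $V|k,x\rangle$. The data become $\tau x+\tau Ck+Bk'=\tau x+Ck'$. The exponent of $-1$ becomes
\begin{equation*}
x\cdot C'k+\gamma(k)+(\tau x+Ck')\cdot B'k'+Q(k')=\tau x\cdot C'k'+\gamma(k'),
\end{equation*}
because $\tau$ preserves the dot product. Thus $UV|k,x\rangle=e^{i\theta(k')}V|k',\tau x\rangle$.
\end{proof}

Let $\bar\theta$ be the mean of $\theta$ on $\mathbb F^\times$. Since multiplication by $\alpha$ is a single cycle there, a real function $G$ exists with $G(\alpha k)=G(k)+\theta(\alpha k)-\bar\theta$. The $q-1$ characters $\chi$ of $\mathbb F^\times$ then give orthonormal eigenvectors
\begin{equation}
|\xi_\chi\rangle=\frac1{\sqrt{q-1}}\sum_{k\ne0}\chi(k)e^{iG(k)}|k\rangle,
\qquad W|\xi_\chi\rangle=e^{i\bar\theta}\,\overline{\chi(\alpha)}\,|\xi_\chi\rangle.
\end{equation}
Every normalized bulk eigenstate, with eigenvalue $\lambda$, therefore has the form
\begin{equation}
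|\phi\rangle=V\sum_\chi|\xi_\chi\rangle\otimes|\psi_\chi\rangle,\qquad
\sum_\chi\|\psi_\chi\|^2=1,\qquad \chi(\alpha)^p=e^{ip\bar\theta}\lambda^{-p}.
\label{eq:bulk}
\end{equation}
The last condition leaves at most $p$ characters. Our estimates hold for arbitrary $\psi_\chi$, so they cover every vector of a degenerate eigenspace.

\subsection{Few-body operators in the decoupled frame}

Up to a constant phase, a Pauli string acts as
\begin{equation}
P|k,x\rangle=(-1)^{\tr(wk)+z\cdot x}|k+u,x+y\rangle,
\end{equation}
with $u,w\in\mathbb F$ and data vectors $y,z$. Write $X^uZ^\zeta|k\rangle=(-1)^{\tr(\zeta k)}|k+u\rangle$. Let $\Gamma(k,u)=\gamma(k+u)+\gamma(k)+\gamma(u)$, which is bilinear. Substituting the definition of $V$ gives, again up to a constant phase,
\begin{align}
V^\dagger PV&=X^uZ^\zeta\otimes X^{y+Cu}Z^{z+C'u},\label{eq:pauli}\\
\tr(\zeta k)&=\tr(wk)+z\cdot Ck+(y+Cu)\cdot C'k+\Gamma(k,u).\label{eq:zeta}
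\end{align}
The element $u$ does not depend on the coins, but $\zeta$ does. The next statement is the central estimate.

\begin{proposition}
\label{prop:spread}
Let $P\ne\mathbb I$ have weight at most $\delta N$. If $u$, $y$ and $z$ all vanish, then $\zeta=w\ne0$. Otherwise $\Pr[\zeta=\zeta_0]\le2^{-8\varepsilon N}$ for every $\zeta_0\in\mathbb F$.
\end{proposition}

\begin{proof}
The first case is immediate from Eq.~\eqref{eq:zeta}. In the second, Appendix~\ref{app:rank} finds a set of coins such that, with the other coins fixed, $\zeta$ is an affine function of this set whose linear part has rank at least $n/(20d^2)=8\varepsilon N$. An affine function of fair coins is uniform on its image, which gives the bound.
\end{proof}

\subsection{Thermalization of every bulk eigenstate}

We use the following character-sum bound. Extend all multiplicative characters by $\chi(0)=0$. Then
\begin{equation}
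\frac1{q-1}\Big|\sum_{k\in\mathbb F}\chi_1(k)\chi_2(k+u)(-1)^{\tr(\zeta k)}\Big|
\le\frac{2\sqrt q}{q-1}\le\frac3{\sqrt q},
\label{eq:weil}
\end{equation}
provided that $\zeta\ne0$, or that $u\ne0$ and $\chi_1$ is nontrivial. When $u,\zeta\ne0$ and both characters are nontrivial, this is Weil's bound~\cite[Ch.~II, Theorem~2G]{Schmidt}. The other cases are Gauss or Jacobi sums, or complete sums of one character, with at most two terms omitted~\cite[Ch.~5]{LidlNiederreiter}.

Define $\mu(u,\zeta)=\max_{\chi,\chi'}|\langle\xi_{\chi'}|X^uZ^\zeta|\xi_\chi\rangle|$. For $u=0$ the phases $G$ cancel, so $\mu(0,\zeta)\le3/\sqrt q$ whenever $\zeta\ne0$. For $u\ne0$ they do not cancel, and Eq.~\eqref{eq:weil} cannot be applied directly. A large-sieve argument of Hal\'asz--Montgomery type~\cite{Montgomery} shows that they can spoil only a few values of $\zeta$.

\begin{proposition}
\label{prop:sieve}
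Let $\eta>0$ satisfy $\eta^2\ge6/\sqrt q$. For each $u$, fewer than $2/\eta^2$ elements $\zeta$ have $\mu(u,\zeta)>\eta$.
\end{proposition}

\begin{proof}
Suppose there are $R\ge1$ such elements, and choose maximizing characters $\chi_\zeta,\chi'_\zeta$ for each. On $\mathbb F\setminus\{0,u\}$ define
\begin{equation*}
\mathsf a(k)=\frac{e^{iG(k+u)-iG(k)}}{\sqrt{q-1}},\qquad
\mathsf b_\zeta(k)=\frac{\chi_\zeta(k)\overline{\chi'_\zeta(k+u)}\,(-1)^{\tr(\zeta k)}}{\sqrt{q-1}}.
\end{equation*}
These vectors have norm at most one, and $|\langle\mathsf a,\mathsf b_\zeta\rangle|=\mu(u,\zeta)$. For $\zeta\ne\zeta'$, Eq.~\eqref{eq:weil} gives $|\langle\mathsf b_\zeta,\mathsf b_{\zeta'}\rangle|\le3/\sqrt q$, whichever characters were chosen. The Gram matrix of the $\mathsf b_\zeta$ thus has norm at most $1+3R/\sqrt q$. Hence
\begin{equation*}
R\eta^2<\sum_\zeta|\langle\mathsf a,\mathsf b_\zeta\rangle|^2\le1+\frac{3R}{\sqrt q}\le1+\frac{R\eta^2}2. \qedhere
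\end{equation*}
\end{proof}

\begin{theorem}
\label{thm:main}
Fix $d\ge5$, a sufficiently large $n$, a primitive polynomial $f$ and any angles $\theta_j$. With probability at least $1-2^{1-3\varepsilon N}$ over the coins, the following holds. For all normalized eigenstates $\phi,\phi'\in\mathcal S^\perp$ of $U$, equal or not, and every Pauli string $P\ne\mathbb I$ of weight at most $\delta N$,
\begin{equation}
|\langle\phi'|P|\phi\rangle|\le p\,2^{-2\varepsilon N}.
\label{eq:eth}
\end{equation}
Consequently, on every set $A$ of at most $\delta N$ qubits, the reduced state of $\phi$ obeys
\begin{equation}
\big\|\rho_A-2^{-|A|}\mathbb I\big\|_1\le p\,2^{-\varepsilon N},\qquad
S_A\ge|A|\log2-p^2\,2^{-2\varepsilon N}.
\label{eq:rho}
\end{equation}
\end{theorem}

\begin{proof}
Take $\eta=2^{-2\varepsilon N}$. Since $\sqrt q=2^{N/d}$, the hypothesis of Proposition~\ref{prop:sieve} holds for large $n$. Fix $P$. If $u,y,z$ all vanish, then $\mu(0,\zeta)\le3/\sqrt q\le\eta$. Otherwise, note that the exceptional set in Proposition~\ref{prop:sieve} does not depend on the coins. Proposition~\ref{prop:spread} then gives
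\begin{equation*}
\Pr[\mu(u,\zeta)>\eta]\le2\eta^{-2}\,2^{-8\varepsilon N}=2^{1-4\varepsilon N}.
\end{equation*}
By a union bound, $\mu(u,\zeta)\le\eta$ for all the at most $2^{\varepsilon N}$ strings, except with probability $2^{1-3\varepsilon N}$.

Assume this event. The data factor in Eq.~\eqref{eq:pauli} is unitary, and $\sum_\chi\|\psi_\chi\|\le\sqrt p$ in Eq.~\eqref{eq:bulk}. Therefore
\begin{equation*}
|\langle\phi'|P|\phi\rangle|\le\eta\sum_{\chi,\chi'}\|\psi'_{\chi'}\|\,\|\psi_\chi\|\le p\,\eta.
\end{equation*}
For Eq.~\eqref{eq:rho}, let $\Sigma$ be the sum of $|\langle\phi|P|\phi\rangle|^2$ over the nonidentity strings in $A$. Then $\Sigma\le4^{|A|}p^2\eta^2\le p^22^{-2\varepsilon N}$. The Pauli expansion of $\rho_A$ gives $\|\rho_A-2^{-|A|}\mathbb I\|_1\le\sqrt\Sigma$ and $\Tr\rho_A^2=2^{-|A|}(1+\Sigma)$. Finally, $S_A\ge-\log\Tr\rho_A^2$.
\end{proof}

For generic angles this classifies the entire spectrum, and it shows that no few-body symmetry is responsible for the scars.

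\begin{corollary}
\label{cor:generic}
Assume Eq.~\eqref{eq:eth}, and let $\sum_j\theta_j/\pi$ be irrational.
(a) Every eigenstate of $U$ either lies in $\mathcal S$ or is a bulk state satisfying Eq.~\eqref{eq:rho}.
(b) For every initial state in $\mathcal S^\perp$, the infinite-time average of $\rho_A$ satisfies Eq.~\eqref{eq:rho}.
(c) No nonzero linear combination of nonidentity Pauli strings of weight at most $\delta N$ commutes with $U$.
\end{corollary}

\begin{proof}
The operator $U^{p(q-1)}$ equals $1$ on $\mathcal S$ and $\exp(ip\frac q2\sum_j\theta_j)\ne1$ on $\mathcal S^\perp$, which proves (a). The time average in (b) is a mixture of bulk eigenstates, so convexity of the norm and concavity of the entropy apply. For (c), we may take $O=\sum_Pc_PP$ Hermitian. Evaluate $\Tr O^2$ in a joint eigenbasis of $O$ and $U$, using (a) and Eq.~\eqref{eq:eth}:
\begin{equation*}
\sum_Pc_P^2=2^{-N}\Tr O^2\le\big(2^{-m}+p^22^{-4\varepsilon N}\big)\Big(\sum_P|c_P|\Big)^2
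\le2^{\varepsilon N}\big(2^{-m}+p^22^{-4\varepsilon N}\big)\sum_Pc_P^2.
\end{equation*}
The prefactor is less than one for large $n$, so $O=0$.
\end{proof}

\subsection{Entanglement of large regions}

Eq.~\eqref{eq:rho} is a volume law with the maximal coefficient for $|A|\le\delta N$. It also constrains half-chain cuts. Let $A_j$ be the $L$ consecutive qubits starting at $j$, and let $l=\lfloor\delta N\rfloor$. Weak monotonicity~\cite{LiebRuskai} states that $S_{A_j}+S_{A_{j+l}}\ge S_{A_j\setminus A_{j+l}}+S_{A_{j+l}\setminus A_j}$. Both sets on the right have $l$ qubits. Under the conclusion of Theorem~\ref{thm:main}, every bulk eigenstate therefore has
\begin{equation}
\frac1N\sum_jS_{A_j}\ge\lfloor\delta N\rfloor\log2-p^22^{-2\varepsilon N}.
\end{equation}
At zero angles the constants are much better.

\begin{proposition}
\label{prop:zero}
Let all $\theta_j=0$.
(a) With probability at least $1-2^{-7\varepsilon N}$, Eq.~\eqref{eq:eth} holds with $3p\,2^{-N/d}$ on the right.
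(b) For any coins, let $\phi$ be an eigenstate whose eigenvalue satisfies $\lambda^p\ne1$. If $A$ is a union of dimers containing $m_A$ key bits, then
\begin{equation}
S_A\ge\min(m_A,m-m_A)\log2-\log(10p^2).
\end{equation}
\end{proposition}

\begin{proof}
We may take $G=0$, so Eq.~\eqref{eq:weil} gives $\mu(u,\zeta)\le3/\sqrt q$ whenever $\zeta\ne0$. Part (a) follows from Proposition~\ref{prop:spread} with $\zeta_0=0$ and the same union bound as before. Part (b) is proved in Appendix~\ref{app:cuts}.
\end{proof}

For a half chain, (b) gives $S_A\ge(N/d)\log2-O(\log N)$. This is the correct order. Indeed, $U$ permutes basis states up to phases, along orbits of length at most $p(q-1)$. It therefore has an eigenbasis with $S_A\le(2N/d)\log2+\log p$.

\subsection{Limit on the number of scars}

The exponent $1-2/d$ can be brought arbitrarily close to one. It cannot equal one if the bulk is to satisfy ETH with exponentially small error and the scars are detected by a fixed Pauli string.

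\begin{proposition}
Let an invariant subspace of any unitary occupy a fraction $r<1$ of the Hilbert space. Suppose a Pauli string $P\ne\mathbb I$ has average value $c>0$ on it. Then some eigenstate orthogonal to the subspace has $\langle P\rangle\le-cr/(1-r)$.
\end{proposition}

\begin{proof}
Since $\Tr P=0$, the average of $\langle P\rangle$ over an eigenbasis of the complement is $-cr/(1-r)$.
\end{proof}

\section{Digital quantum circuit realization}
\label{sec:digital}

It remains to check that Eq.~\eqref{eq:U} is a local decorated Rule-54 circuit.

\begin{proposition}
\label{prop:circuit}
The unitary~\eqref{eq:U} equals $D_oU_oD_eU_e$, where $D_e$ and $D_o$ consist of $O(d)$ layers of three-site decoration gates.
\end{proposition}

\begin{proof}
The Toffoli gate $s_j\mapsto s_j+s_{j-1}s_{j+1}$ exchanges $101$ and $111$, neither of which is allowed. It is therefore a decoration gate. Let $D_e$ apply it at every even center, and let $D_o$ begin by applying it at every odd center. This cancels the quadratic term in Eq.~\eqref{eq:rule54}. The two half steps together then give
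\begin{equation}
\sigma'_r=\sigma_{r+1},\qquad a'_r=a_{r-1}+\sigma'_{r-1}+\sigma'_r.
\label{eq:linear}
\end{equation}

The rest of $D_o$ uses three kinds of gates, each acting trivially when $\sigma_r=0$.
\begin{enumerate}
\item Inside dimer $r$, we use the phases $e^{i\vartheta\sigma_r}$ and $(-1)^{\sigma_ra_r}$, and the swap of the two qubits, which is $a_r\mapsto a_r+\sigma_r$.
\item The gate $s_{2r+2}\mapsto s_{2r+2}+\sigma_r$, centered at $2r+1$, adds $\sigma_r$ to $\sigma_{r+1}$.
\item The gate $s_{2r-1}\mapsto s_{2r-1}+\sigma_r$ is centered at $2r$. Conjugated by the swap inside dimer $r-1$, it adds $\sigma_r$ to $\sigma_{r-1}$ and changes no $a$.
\end{enumerate}
Every allowed triple at center $2r$ or $2r+1$ has $\sigma_r=0$, so these are decoration gates. Three alternating additions exchange two neighboring $\sigma$ bits. By moving a $\sigma$ bit and returning it, we obtain in $O(d)$ layers any CNOT or CZ from a $\sigma$ bit to a bit in the same or an adjacent cell. For a CZ between two $\sigma$ bits we use $(-1)^{\sigma\sigma'}=i^{\sigma}\,i^{\sigma'}\,i^{-(\sigma\oplus\sigma')}$.

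We now apply four stages. First, cancel the last two terms of $a'_r$ in Eq.~\eqref{eq:linear}. Second, rotate the $\sigma$ bits at positions $dc-1,\dots,dc+3$ cyclically one step to the right. This returns the key bits to their original positions and completes the shift $\tau$. Third, multiply the key by $\alpha$, as described in Appendix~\ref{app:register}. Fourth, apply the kicks and then the phases in Eq.~\eqref{eq:U}. The first stage has bounded depth. Each later stage consists of a bounded number of steps, in which distant cells act in parallel on a bounded number of their own and neighboring bits. The total depth is $O(d)$.
\end{proof}

\section{Conclusion and outlook}
\label{sec:conclusion}

We have constructed bounded-depth decorated Rule-54 circuits with $2^{(1-2/d)N}$ scars of logarithmic entanglement, including all the Fibonacci scars. Every eigenstate orthogonal to them is thermal on every set of up to $\delta N$ qubits, with exponentially small error. The proof is uniform over degenerate eigenspaces and allows non-Clifford phases of any strength.

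The result concerns specially designed decorations, and it has clear limits. The spectrum is highly degenerate, so the level statistics are not those of a random matrix. Some bulk eigenstates have extensive half-chain entropy below the Page value~\cite{Page}. Computational-basis states remain basis states, so they thermalize only on time average. The constants $\varepsilon$ and $\delta$ are small and have not been optimized, which makes Theorem~\ref{thm:main} an asymptotic statement.

We have not proved ETH for the generic decorations sampled in Ref.~\cite{LiZhong}, where the scar sector is expected to be exactly $\mathcal T_e$. Our method needs a key that evolves on its own, while removing the additional scars would require the data to act back on the key. Controlling this feedback is the natural next problem. A second is to protect a sector in which Rule-54 solitons scatter, while retaining a proof of ETH for its complement.

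\appendix

\section{Local form of the shift register}
\label{app:register}

The coordinates~\eqref{eq:keybits} put the register in a folded form of the kind known from Fiedler's companion matrices~\cite{Fiedler} and from ring generators~\cite{Mrugalski}. Ref.~\cite{Tsuji} makes the related observation that staircase and brickwork orderings are equivalent. We verify the form that we need.

From the definition, $\omega_{2n-1}=\alpha^{2n}$ and
\begin{equation*}
\alpha\omega_i=\omega_{i-1}+f_{2i}\alpha^i+f_{2i+1}\alpha^{i+1},\qquad\omega_{-1}:=f(\alpha)=0.
\end{equation*}
Since $f_0=1$, the bits of $k'=\alpha k$ are
\begin{align*}
e'_i&=e_{i+1}\quad(i<2n-1),& e'_{2n-1}&=o_{2n-1},\\
o'_i&=o_{i-1}+f_{2i}e'_{i-1}+f_{2i+1}e'_i\quad(i\ge1),& o'_0&=e_0+f_1e'_0.
\end{align*}
To implement this, swap $e_i\leftrightarrow o_i$ for all $i$. Then swap $e_i\leftrightarrow o_{i+1}$ for $i<2n-1$. Finally, add $f_{2i}e_{i-1}+f_{2i+1}e_i$ to $o_i$, omitting the first term at $i=0$. These last CNOTs commute. Index $i$ is stored in cell $\min(i,2n-1-i)$, so every gate acts within one cell or two adjacent cells.

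\section{Rank estimates}
\label{app:rank}

This appendix completes the proof of Proposition~\ref{prop:spread}. All dimensions are over $\mathbb F_2$.

\subsection{A lemma on drifting sequences}

\begin{lemma}
\label{lem:drift}
Let $\ell,h\ge1$ be integers with $(\ell+3)h\le m$. Let $t_i\in\{0,1\}$ and $\beta_0\in\mathbb F$, and suppose that
\begin{equation*}
\beta_j=\beta_0+\sum_{i=1}^{\ell j}t_i\alpha^i\ne0\qquad(0\le j\le4h).
\end{equation*}
Then the elements $v_j=\alpha^{-(\ell+1)j}\beta_j$, $0\le j\le4h$, span a space $E$ of dimension at least $h/(\ell+1)$.
\end{lemma}

\begin{proof}
For $0\le j<4h$, call the indices $\ell j<i\le\ell(j+1)$ block $j$. Suppose first that $t$ vanishes on $h$ consecutive blocks, starting at $j$. Then $v_j,\dots,v_{j+h}$ equal $\beta_j\ne0$ times distinct powers of $\alpha$. Their exponents differ by at most $(\ell+1)h<m$, so they are independent.

Otherwise, for $0\le j\le3h$, the sum
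\begin{equation*}
\pi_j=v_j+\alpha^{(\ell+1)h}v_{j+h}=\sum_{i=\ell j+1}^{\ell(j+h)}t_i\,\alpha^{i-(\ell+1)j}
\end{equation*}
has a nonzero term. Let $\nu_j$ be its lowest exponent. All exponents lie in $[1-3h,\ell h]$, which contains at most $m$ integers. Hence elements $\pi_j$ with distinct $\nu_j$ are independent.

The first index $i>\ell j$ with $t_i=1$ is nondecreasing in $j$, so $\nu_{j+1}\ge\nu_j-(\ell+1)$. Also $\nu_0\ge1$. Some block $j\in[2h+1,3h]$ contains a nonzero $t_i$, and for it $\nu_j\le\ell-j\le\ell-2h-1$. The sequence $\nu_j$ thus takes at least
\begin{equation*}
1+\frac{2h+2-\ell}{\ell+1}>\frac{2h}{\ell+1}
\end{equation*}
distinct values. All $\pi_j$ lie in $E+\alpha^{(\ell+1)h}E$, whose dimension is at most $2\dim E$.
\end{proof}

\subsection{Strings that flip no key bit}

Let $u=0$ and $(y,z)\ne0$. Eq.~\eqref{eq:zeta} becomes $\tr(\zeta k)=\tr(wk)+z\cdot Ck+y\cdot C'k$. Suppose $z\ne0$. If instead $z=0$, the same argument applies to $y,C',B'$. Choose a track on which $z$ is nonzero, and fix all coins except the $n$ coins of $B$ on that track.

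Put $\ell=d$ for the right track and $\ell=d-4$ for the left. Label the $\ell n$ sites by $r$ along the direction of motion, so that $(\tau x)_r=x_{r-1}$. Choose the origin so that the kicks act at $r=\ell j$, $0\le j<n$, and the $j$th kick is controlled by $e_{i_0+j}$. Here $i_0=0$ on the right track and $i_0=n$ on the left.

Write $(Ck)_r=\tr(C_rk)$ and $(Bk)_r=\tr(B_rk)$. Eq.~\eqref{eq:C} reads $C_r+\alpha^{-1}C_{r-1}=B_r$. Since $\alpha^{\ell n}\ne1$, the recursion $Y_r+\alpha^{-1}Y_{r+1}=z_r$ has a unique periodic solution. Summation by parts gives
\begin{equation*}
\sum_rz_rC_r=\sum_rY_rB_r.
\end{equation*}
So $\zeta$ is affine in the remaining coins, and coin $j$ has coefficient $\alpha^{i_0+j}Y_{\ell j}$. Iterating the recursion gives
\begin{equation}
Y_{r-l}=\alpha^{-l}\Big(Y_r+\sum_{i=1}^lz_{r-i}\,\alpha^i\Big).
\label{eq:Y}
\end{equation}

There are $n$ consecutive sites on which $Y$ is nonzero. This is clear if $Y$ has no zero. Otherwise, since $Y$ is not identically zero, choose $r$ with $Y_r=0$ and $Y_{r-1}\ne0$. Then $z_{r-1}=1$, and Eq.~\eqref{eq:Y} is nonzero for $1\le l\le n$ because $n\le m$.

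This arc contains at least $\lfloor n/d\rfloor$ kick sites. At least half of them have consecutive labels $j$ that do not wrap from $n-1$ to $0$. Take $h=\lfloor n/(10d)\rfloor$. For large $n$ the arc then contains the sites with labels $j_0,j_0-1,\dots,j_0-4h$, for some $j_0$. By Eq.~\eqref{eq:Y}, coin $j_0-j$ has coefficient $\alpha^{i_0+j_0}v_j$, where $v_j$ is as in Lemma~\ref{lem:drift} with $\beta_0=Y_{\ell j_0}$ and $t_i=z_{\ell j_0-i}$. The rank is therefore at least $h/(d+1)\ge n/(20d^2)$.

\subsection{Strings that flip a key bit}

Let $u\ne0$, and fix all coins except the $b_c$. In Eq.~\eqref{eq:zeta} only $\Gamma$ depends on them.

No nonzero bilinear form $\Omega$ on $\mathbb F$ is invariant under $(k,u)\mapsto(\alpha k,\alpha u)$. Invariance would give $\Omega(k,f(\alpha^{-1})u)=\Omega(f(\alpha)k,u)=0$. But $f(\alpha^{-1})\ne0$, since the roots of $f$ are $\alpha^{2^l}$ with $0\le l<m$, and $2^l+1<q-1$. It follows that
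\begin{equation}
\Omega(k,u)+\Omega(\alpha^{-1}k,\alpha^{-1}u)=\Xi(k,u)
\label{eq:Omega}
\end{equation}
has a unique bilinear solution for every bilinear $\Xi$. Write the solution for $\Xi=\tr(k)\tr(u)$ as $\tr(k\,\kappa(u))$, with $\kappa$ linear. Then $\kappa(u)+\alpha^{-1}\kappa(\alpha^{-1}u)=\tr u$. With $u_i=\tr(\alpha^iu)$ and $\kappa_i=\alpha^i\kappa(\alpha^iu)$, this becomes
\begin{equation}
\kappa_i=\kappa_{i-1}+u_i\alpha^i.
\label{eq:kappa}
\end{equation}

We claim that $\kappa$ is injective, so that every $\kappa_i$ is nonzero. Suppose $\kappa(u)=0$ for some $u\ne0$. Eq.~\eqref{eq:kappa} gives $\kappa(\alpha^ju)=\sum_{l=1}^ju_l\alpha^{l-j}$, and hence
\begin{equation*}
0=\kappa(f(\alpha)u)=\sum_{i=0}^{m-1}\alpha^{-i}\sum_{l=1}^{m-i}f_{l+i}\,u_l.
\end{equation*}
There is a least $l_0\in[1,m]$ with $u_{l_0}=1$. The coefficient of $\alpha^{-(m-l_0)}$ is then $f_m=1$. This contradicts the independence of $m$ consecutive powers of $\alpha$.

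By Eq.~\eqref{eq:gamma}, $\Gamma$ solves Eq.~\eqref{eq:Omega} with $\Xi$ equal to a fixed form plus
\begin{equation*}
\sum_cb_c\,[\,e_c(k)e_{\bar c}(u)+e_{\bar c}(k)e_c(u)\,].
\end{equation*}
By uniqueness, $\zeta$ is affine in the $b_c$, with coefficients
\begin{equation*}
\Lambda_c=\alpha^c\kappa(\alpha^{\bar c}u)+\alpha^{\bar c}\kappa(\alpha^cu)
=\alpha^{c-\bar c}\kappa_{\bar c}+\alpha^{\bar c-c}\kappa_c.
\end{equation*}
Let $E'$ be their span. If $0\le c\le n-2$ and $u_{c+1}=u_{\bar c}=0$, Eq.~\eqref{eq:kappa} gives
\begin{equation}
\Lambda_{c+1}+\alpha^2\Lambda_c=(\alpha^2+\alpha^{-2})\,\alpha^{2n-1}\;\alpha^{-2c}\kappa_c,
\label{eq:isolate}
\end{equation}
and the constant prefactor is nonzero. For $0\le i<2n$, $u_i=1$ means that $P$ flips the key bit $e_i$. This requires $P$ to act on the dimer carrying that bit, so it happens for at most $\delta N$ indices $i$. Each such index excludes at most one $c$ from Eq.~\eqref{eq:isolate}.

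Apply Lemma~\ref{lem:drift} with $\ell=1$, $h=\lfloor(n-2)/4\rfloor$ and $\beta_c=\kappa_c$. The elements $\alpha^{-2c}\kappa_c$, $0\le c\le4h$, span at least $h/2$ dimensions. Therefore
\begin{equation*}
2\dim E'\ge\dim(E'+\alpha^2E')\ge\frac h2-\delta N.
\end{equation*}
Since $\delta N\le\varepsilon N=n/(160d^2)$, we obtain $\dim E'\ge n/20\ge n/(20d^2)$ for large $n$. This proves Proposition~\ref{prop:spread}.

\section{Entanglement across large cuts}
\label{app:cuts}

We prove Proposition~\ref{prop:zero}(b). Since $\lambda^p\ne1$, the state lies in $\mathcal S^\perp$ and every character in Eq.~\eqref{eq:bulk} is nontrivial. Eq.~\eqref{eq:weil} then gives $|\langle\xi_{\chi'}|X^uZ^\zeta|\xi_\chi\rangle|\le3/\sqrt q$ unless $u=\zeta=0$.

The change of variables~\eqref{eq:dimer} preserves the entropy of a union of dimers. Let $D=|A|-m_A$ be the number of data bits in $A$. We have $\Tr\rho_A^2=2^{-|A|}\sum_{P}|\langle\phi|P|\phi\rangle|^2$, where $P$ runs over all strings in $A$.

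For any data vectors $\psi,\psi'$ and any unitary $M$, the sum over data Pauli strings in $A$ satisfies
\begin{equation}
\sum_{y,z}|\langle\psi'|X^yZ^zM|\psi\rangle|^2
=2^D\big\|\Tr_{\bar A}M|\psi\rangle\langle\psi'|\big\|_2^2\le2^D\|\psi\|^2\|\psi'\|^2.
\label{eq:parseval}
\end{equation}
The inequality holds because the Hilbert--Schmidt norm is bounded by the trace norm, which the partial trace does not increase.

Consider first the strings with $u=\zeta=0$. For each $(y,z)$, Eq.~\eqref{eq:zeta} allows at most one $w$, and $V^\dagger PV$ is proportional to $\mathbb I\otimes X^yZ^z$. Their total contribution is at most $2^D$, since the reduced state of $V^\dagger\phi$ on these $D$ bits has purity at most one.

For every other string, Eqs.~\eqref{eq:bulk} and~\eqref{eq:pauli} and the Cauchy--Schwarz inequality give
\begin{equation*}
|\langle\phi|P|\phi\rangle|^2\le\frac{9p^2}{q}\sum_{\chi,\chi'}
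\big|\langle\psi_{\chi'}|X^yZ^z\,X^{Cu}Z^{C'u}|\psi_\chi\rangle\big|^2.
\end{equation*}
Sum over $(y,z)$ using Eq.~\eqref{eq:parseval}, and then over the $4^{m_A}$ pairs $(u,w)$. The contribution is at most $9p^2\,2^D4^{m_A}/q$. Altogether,
\begin{equation*}
\Tr\rho_A^2\le2^{-m_A}+9p^2\,2^{m_A-m}\le10p^2\,2^{-\min(m_A,\,m-m_A)}.
\end{equation*}
The claim follows from $S_A\ge-\log\Tr\rho_A^2$.

\end{document}
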